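\documentclass[11pt,fleqn]{amsart}
\usepackage[paper=a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\newcounter{para}[section]
\renewcommand\thepara{\thesection.\arabic{para}}
\newcommand\about[1]{\par\medskip\noindent\refstepcounter{para}%
 \textbf{\thepara.\hspace{1ex}#1.}\hspace{1ex}\ignorespaces}

\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\Z{\mathsf Z}
\newcommand\DD{\mathcal D}
\newcommand\m{\mathfrak m}
\newcommand\gl{\mathfrak{gl}}
\newcommand\vv{\overline v}
\newcommand\ev{\mathsf{ev}}
\DeclareMathOperator\ann{ann}

\begin{document}
\title{Simplicity of Gelfand-Tsetlin Modules by Interpolation}
\author{Claude}
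\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the simplicity criterion of Futorny, Grantcharov,
Ramirez and Zadunaisky for modules of BGG differential operators over standard
Galois orders of type $A$. The proof rests on one interpolation identity, and
requires neither a basis of the module nor the matrix coefficients of the
action. We also give direct proofs of their theorems on the existence of these
modules, on their bases, and on the Jordan blocks of the Gelfand-Tsetlin
subalgebra.
\end{abstract}
\maketitle

\section{Introduction}

The Gelfand-Tsetlin formulas express the generators of $\gl(n)$ as sums of
shift operators with rational coefficients. The same is possible for finite
$W$-algebras of type $A$ and for orthogonal Gelfand-Tsetlin algebras. A common
setting for these examples is provided by the Galois orders of \cite{FO}, and
more specifically by the rational Galois orders of \cite{Har}. Such an algebra
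$U$ contains an algebra $\Gamma$ of invariant polynomials, and its
Gelfand-Tsetlin modules are built from generalized eigenspaces of $\Gamma$.
The difficult case is the singular one, in which the eigenvalues meet the
poles of the coefficients.

Early, Mazorchuk and Vishnyakova \cite{EMV} realized singular modules over
orthogonal Gelfand-Tsetlin algebras inside the dual space $\Gamma^*$. They
found bases of these modules by rewriting the generators in terms of divided
differences, and proved a sufficient condition for simplicity. Futorny,
Grantcharov, Ramirez and Zadunaisky \cite{FGRZ} constructed analogous modules
$V(\Omega,T(v))$ over co-rational Galois orders, bounded the Jordan blocks of
$\Gamma$ on them, and extended the basis and the simplicity criterion to all
standard Galois orders of type $A$. Their proof of the criterion uses the
basis, the Frobenius property of partial coinvariant algebras, and formulas
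for the action in terms of Postnikov-Stanley operators. It then follows
leading coefficients along specially chosen sequences of weights.

There are several later treatments. The same formulas are used in
\cite{FGRZ2} to describe the socle of these modules for $\gl(n)$. Mazorchuk
and Vishnyakova \cite{MV} construct modules over a larger class of algebras
from sheaves of invariant functions, without such formulas, and obtain bases
and sufficient conditions for simplicity in that setting. For orthogonal
Gelfand-Tsetlin algebras and related Coulomb branch algebras, simple
Gelfand-Tsetlin modules are classified in \cite{KTWWY, Web} by means of KLRW
algebras and convolution algebras.

Our main goal is an elementary proof of the simplicity criterion
\cite[Theorem 8.5]{FGRZ} in its full generality, see Theorem
\ref{T:simplicity}. Each generalized eigenspace of $V(\Omega,T(v))$ is an
image of one fixed space $H$, the dual of a coinvariant algebra. Lagrange
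interpolation isolates a single shift in a generator of $U$, and the factor it
produces is exactly the Gelfand-Tsetlin denominator. As a result, if a
$U$-submodule contains the image of a submodule $E \subset H$ at one weight,
then it contains the image of $E$ at the adjacent weights, however singular
they are. The criterion follows by applying this twice, first to a line in $H$
and then to $H$ itself. The whole argument consists of Lemma
\ref{L:transport} and the short proof after it.

Two ideas behind this argument are not new. Separating the terms of an element
of a Galois order by multiplying it on both sides by functions goes back to
\cite{FO}. Allowing non-invariant polynomials, so that single shifts become
available, is the principle behind the flag orders of \cite{KTWWY, Web}. We
use no results from these papers. What we add is the use of this separation to
move submodules of $H$ from weight to weight, which makes any analysis of the
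individual eigenspaces unnecessary.

Our second goal is to prove the other main results of \cite{FGRZ} in the same
language. Theorems \ref{T:jordan}, \ref{T:module} and \ref{T:basis} below
correspond to Theorems 6.6, 7.4 and 8.3 there. Of these, the simplicity
criterion needs only Theorem \ref{T:module}, which says that the module
exists.

Section 2 lists four classical facts on reflection groups, which are the only
results we quote without proof. Section 3 treats BGG operators as
$\Gamma$-modules, and Section 4 the action of $U$ on them. The basis and the
simplicity criterion are proved in Section 5.

We work over $\CC$, and $M^*$ is the full linear dual of $M$. Juxtaposition of
linear maps means composition, and a function occurring in a composition
stands for multiplication by that function. The value of a map is always
written with parentheses. Numbered references to \cite{FGRZ} follow the arXiv
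version.

\section{Preliminaries on reflection groups}

\about{Notation}
Let $V = \CC^n$, let $\Lambda = \CC[x_1,\ldots,x_n]$ be its algebra of
polynomial functions, and let $L$ be the fraction field of $\Lambda$. Fix a
finite reflection group $G \subset \mathsf O(n,\RR)$ with root system
$\Phi \subset V^*$, and put $\Gamma = \Lambda^G$. Fix also a root subsystem
$\Psi \subset \Phi$ with base $\Omega$, positive roots $\Psi^+$ and reflection
group $W \subset G$. Let $I \subset \Lambda$ be the ideal generated by the
$W$-invariant polynomials without constant term, and put $C = \Lambda/I$.

For $w \in V$ we write $G_w$ and $W_w$ for the stabilizers of $w$, and
$\Delta_w$ for the product of the roots $\alpha \in \Psi^+$ with
$\alpha(w) = 0$. The point $w$ is \emph{standard} if $W_w$ is generated by
reflections in roots from $\Omega$. In this case $W^w$ is the set of shortest
representatives of the cosets in $W/W_w$.

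The shift $t_w$ is the automorphism of $L$ given by $t_w(p)(x) = p(x+w)$. For
$y \in V$, $p \in L$ and $\sigma \in G$ we have
\[
 t_w t_y = t_{w+y}, \qquad t_w\, p = t_w(p)\, t_w, \qquad
 \sigma t_w = t_{\sigma(w)} \sigma.
\]
In particular $t_w(\Gamma) \subset \Lambda^{G_w}$.

\about{Classical facts}
A polynomial $p$ is \emph{alternating} for a reflection group if
$\sigma(p) = \det(\sigma) p$ for all $\sigma$ in the group.
\begin{itemize}
\item[(F1)] $W_w$ is the reflection group of the root system
$\{\alpha \in \Psi \mid \alpha(w) = 0\}$. This is \cite[1.12]{Hum}, applied to
the real and imaginary parts of $w$.

\item[(F2)] The product of the positive roots of a reflection group is
alternating, and it divides every alternating polynomial \cite[3.13]{Hum}.

\item[(F3)] The graded algebra $C$ is finite dimensional \cite[3.6]{Hum}.
Hence the class of $p \in \Lambda$ is nilpotent if $p(0) = 0$, and invertible
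otherwise.

\item[(F4)] The Schubert classes $\mathfrak S_\sigma$, $\sigma \in W$, form a
homogeneous basis of $C$, with $\deg \mathfrak S_\sigma$ equal to the length
$\ell(\sigma)$. If $w$ is standard, those with $\sigma \in W^w$ form a basis
of $C^{W_w}$; see \cite{BGG} and \cite[Chapter IV]{Hil}. The length of the
longest element $\omega_0^w$ of $W^w$ is the number of $\alpha \in \Psi^+$
with $\alpha(w) \neq 0$.
\end{itemize}
We need (F4) only for the theorems on Jordan blocks and on bases.

\section{$\Gamma$-modules of BGG operators}

\about{BGG operators}
Let $H = \{\lambda \in \Lambda^* \mid \lambda(I) = 0\} = C^*$, and let
$\{\mathfrak D_\sigma \mid \sigma \in W\}$ be its basis dual to the Schubert
classes. For $w \in V$ set
\[
 \DD_\sigma^w = \mathfrak D_\sigma t_w|_\Gamma, \qquad
 \DD(\Omega,w) = H t_w|_\Gamma \subset \Gamma^*.
\]
These are the objects so denoted in \cite{FGRZ}. There $\mathfrak D_\sigma$ is
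written as a differential operator with constant coefficients followed by
evaluation at $0$, and evaluating at $w$ instead gives
$\mathfrak D_\sigma t_w$. We write $\ev_w \in \Gamma^*$ for evaluation at $w$.

The algebra $\Lambda$ acts on $H$ by $\lambda \mapsto \lambda p$, and $\Gamma$
acts on $\Gamma^*$ in the same way. If $E \subset H$ is a $\Lambda$-submodule
and $p \in \Lambda$, then $t_w\, p = t_w(p)\, t_w$ and (F3) give
\begin{equation}
\label{E:absorb}
 E t_w\, p \subset E t_w, \qquad \text{with equality if } p(w) \neq 0.
\end{equation}

\begin{Lemma}
\label{L:basic}
Let $w \in V$.
\begin{enumerate}[(a)]
\item $\DD(\Omega,w)$ is a finite dimensional $\Gamma$-submodule of
$\Gamma^*$, on which $\gamma - \gamma(w)$ is nilpotent for each
$\gamma \in \Gamma$.
\item If $W$ fixes $w$ then $\DD(\Omega,w) = \CC\,\ev_w$.
\item $\DD(\Omega,\sigma(w)) = \DD(\Omega,w)$ for all $\sigma \in W$.
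\end{enumerate}
\end{Lemma}
\begin{proof}
Part (a) follows from $t_w\,\gamma = t_w(\gamma)\,t_w$ and (F3). If $W$ fixes
$w$ then $t_w(\gamma)$ is $W$-invariant, so $t_w(\gamma) \equiv \gamma(w)$
modulo $I$, which gives (b). Part (c) holds because
$t_{\sigma(w)}|_\Gamma = \sigma t_w|_\Gamma$ and $H\sigma = H$.
\end{proof}

\about{The dual algebra and Jordan blocks}
This paragraph is not used in the simplicity criterion. Let
$B_w \subset C^{W_w}$ be the image of the algebra $t_w(\Gamma)$ in $C$. By
definition $\DD(\Omega,w) \cong B_w^*$, with $\gamma \in \Gamma$ acting as the
transpose of multiplication by $t_w(\gamma)$. In particular
$\Gamma/\ann \DD(\Omega,w) \cong B_w$. The next statement is a variant of a
result of Soergel \cite{Soe}, which plays the same role in \cite{EMV}.

\begin{Proposition}
\label{P:image}
$B_w$ is the image of $\Lambda^{G_w}$ in $C$.
\end{Proposition}
\begin{proof}
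We know that $t_w(\Gamma) \subset \Lambda^{G_w}$. Write $\m_y \subset \Lambda$
for the ideal of a point $y$, and choose $a$ with $\m_0^a \subset I$. Given
$p \in \Lambda^{G_w}$, the Chinese remainder theorem provides $g \in \Lambda$
such that $g \equiv t_{-w}(p)$ modulo $\m_w^a$, and $g \in \m_y^a$ for all
$y \neq w$ in the $G$-orbit of $w$. Modulo $\m_w^a$, the polynomial
$\sigma(g)$ is then congruent to $t_{-w}(p)$ if $\sigma \in G_w$, and to $0$
otherwise. So $\gamma = |G_w|^{-1} \sum_{\sigma \in G} \sigma(g) \in \Gamma$
satisfies $t_w(\gamma) \equiv p$ modulo $\m_0^a$.
\end{proof}

\begin{Theorem}
\label{T:jordan}
Let $w$ be standard and $m = \ell(\omega_0^w)$. The Jordan blocks of
$\gamma \in \Gamma$ on $\DD(\Omega,w)$ have eigenvalue $\gamma(w)$ and size at
most $m+1$, and at most one has size $m+1$. The elements having a block of
this size form a nonempty Zariski open subset of
$\Gamma/\ann\DD(\Omega,w)$, which contains the class of
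$\frac12 \sum_i x_i^2$.
\end{Theorem}
\begin{proof}
Let $b \in B_w$ be the class of $t_w(\gamma) - \gamma(w)$. It has no constant
term, and $C^{W_w}$ vanishes in degrees above $m$ by (F4). Hence $b^{m+1} = 0$
and $b^m B_w = \CC b^m$. So the blocks have size at most $m+1$, and the number
of blocks of that size is $1$ if $b^m \neq 0$ and $0$ otherwise. The condition
$b^m \neq 0$ is Zariski open.

For $\gamma = \frac12 \sum_i x_i^2$, the element $b$ is the class of
$l = \sum_i w_i x_i$, and we must show that $l^m \notin I$. Let
$\Delta = \prod_{\alpha \in \Psi^+} \alpha$, and let $p(\partial)$ be the
result of substituting $\partial/\partial x_i$ for $x_i$ in $p \in \Lambda$.
If $p$ is $W$-invariant without constant term, then $p(\partial)(\Delta)$ is
alternating of degree less than $\deg \Delta$, so it vanishes by (F2). Thus
$p(\partial)(\Delta) = 0$ for all $p \in I$. On the other hand, exactly $m$
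factors of $\Delta(x+sw)$ depend on $s$, so
\[
 l(\partial)^m(\Delta) = \frac{d^m}{ds^m}\Big|_{s=0} \Delta(x+sw)
 = m!\, \Delta_w \prod_{\alpha \in \Psi^+,\ \alpha(w) \neq 0} \alpha(w)
 \neq 0. \qedhere
\]
\end{proof}
The last computation is a form of the Borel-Hirzebruch formula for the degree
of a partial flag variety.

\section{Modules over co-rational Galois orders}

\about{The action on $\Gamma^*$}
Let $L \# V$ be the algebra of finite sums $\sum_y l_y t_y$ with $l_y \in L$,
and let $\dagger$ be its anti-automorphism $(l t_y)^\dagger = t_{-y}\, l$. We
consider an algebra $U \subset (L \# V)^G$ generated by $\Gamma$ and a set
$\mathcal X$, together with an additive submonoid $\Z \subset V$. We assume
that for each $X \in \mathcal X$ there is a product $d_X$ of distinct positive
roots of $\Phi$ such that
\begin{equation}
\label{E:corational}
 d_X X^\dagger = \sum_{y \in \Z} p_y t_y, \qquad p_y \in \Lambda.
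\end{equation}
Every co-rational Galois order for $G$ in the sense of \cite{Har, FGRZ} is of
this form, with $d_X$ the generator $d_\chi$ of a module of relative
invariants, and $\Z$ generated by the shifts occurring in the operators
$X^\dagger$.

As observed in \cite{EMV, Har}, we have $X^\dagger(\Gamma) \subset \Gamma$.
Indeed, for $\gamma \in \Gamma$ the rational function $X^\dagger(\gamma)$ is
$G$-invariant. Its product with all the positive roots of $\Phi$ is an
alternating polynomial, so it is itself a polynomial by (F2). Therefore
$\Gamma^*$ is a left $U$-module, with $X \cdot \phi = \phi X^\dagger|_\Gamma$.

\about{The modules $V(\Omega,T(v))$}
For $v \in V$ put
\[
 V(\Omega,T(v)) = \sum_{z \in \Z} \DD(\Omega,v+z) \subset \Gamma^*.
\]
To see that this is a submodule, we show that a BGG operator can supply the
factor $d_X$ that clears the denominators of $X^\dagger$. The tool is the
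longest divided difference of $W_w$, which also appears in
\cite[Lemma 7.1]{FGRZ}.

\begin{Lemma}
\label{L:denominators}
Let $w \in V$ and let $d$ be a product of distinct positive roots of $\Phi$.
If all those which vanish at $w$ belong to $\Psi$, then
$\DD(\Omega,w) \subset H t_w\, d\,|_\Gamma$.
\end{Lemma}
\begin{proof}
By (F1) and (F2), the operator
\[
 A = \frac{1}{|W_w|\,\Delta_w} \sum_{\sigma \in W_w} \det(\sigma)\, \sigma
\]
preserves $\Lambda$. It is $\Lambda^W$-linear, so it preserves $I$ and
$HA \subset H$. For $\gamma \in \Gamma$ the polynomial
$t_w(\Delta_w \gamma) = \Delta_w t_w(\gamma)$ is alternating for $W_w$, so $A$
sends it to $t_w(\gamma)$. Hence
\[
 H t_w|_\Gamma = H A t_w \Delta_w|_\Gamma \subset H t_w \Delta_w|_\Gamma.
\]
Let $u$ be the product of the factors of $d$ which do not vanish at $w$. By
hypothesis $u \Delta_w = pd$ for some $p \in \Lambda$, and \eqref{E:absorb}
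gives $H t_w \Delta_w = H t_w\, u \Delta_w = H t_w\, p d \subset H t_w\, d$.
\end{proof}

\begin{Theorem}
\label{T:module}
Suppose that, for all $X \in \mathcal X$ and $z \in \Z$, every root which
divides $d_X$ and vanishes at $v+z$ belongs to $\Psi$. Then $V(\Omega,T(v))$
is a $U$-submodule of $\Gamma^*$, and it is the direct sum of its generalized
$\Gamma$-eigenspaces.
\end{Theorem}
\begin{proof}
Let $w \in v + \Z$ and $X \in \mathcal X$. By Lemma \ref{L:denominators},
\eqref{E:corational} and \eqref{E:absorb},
\[
 X \cdot \DD(\Omega,w) \subset H t_w\, d_X X^\dagger|_\Gamma
 \subset \sum_{y \in \Z} H t_w\, p_y t_y|_\Gamma
 \subset \sum_{y \in \Z} \DD(\Omega,w+y).
\]
Stability under $\Gamma$ and the last claim follow from Lemma
\ref{L:basic}(a).
\end{proof}

\begin{Remark}
The hypothesis of \cite[Theorem 7.4]{FGRZ}, that every root vanishing at a
point of $v + \Z$ lies in $\Psi$, implies ours. Two conventions deserve
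comment. First, $\Z$ is defined there by the shifts in $X$, while the proof
uses those in $X^\dagger$, as we do. The two monoids differ by a sign, and
coincide when they are groups, as in Section 5. Second, the term
``Gelfand-Tsetlin module'' in Theorems 7.4 and 8.3 there must be read as
``direct sum of generalized eigenspaces'', which is what is proved. Finite
generation can fail: if $G$ is trivial, $\mathcal X = \{x_2 t_{(\pm 1,0)}\}$
and $v = 0 \in \CC^2$, the module is an infinite direct sum of
one-dimensional modules.
\end{Remark}

\section{Bases and simplicity in type $A$}

\about{Standard Galois orders and seeds}
Fix positive integers $\mu_1, \ldots, \mu_r$ and $r' \leq r$. Let
$V = \CC^{\mu_1} \times \cdots \times \CC^{\mu_r}$, with canonical basis
$e_{k,i}$ and coordinates $x_{k,i}$; we call $k$ the \emph{row}. The group
$G = S_{\mu_1} \times \cdots \times S_{\mu_r}$ acts by
$\sigma(e_{k,i}) = e_{k,\sigma_k(i)}$. Write $G = \overline G \times G'$,
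where $\overline G$ consists of the first $r'$ factors. Let $\Z$ be the
lattice spanned by the $e_{k,i}$ with $k \leq r'$.

From now on $U$ is a \emph{standard Galois order of type $A$}. Thus $U$ is
generated by $\Gamma$ and elements $X_k^\pm$, $1 \leq k \leq r'$, with
\[
 (X_k^\pm)^\dagger = \sum_{i=1}^{\mu_k}
 \frac{f_{k,i}^\pm}{\prod_{j \neq i} (x_{k,i} - x_{k,j})}\, t_{\mp e_{k,i}},
\]
where $f_{k,i}^\pm \in \Lambda$ and
$\sigma(f_{k,i}^\pm) = f_{k,\sigma_k(i)}^\pm$ for all $\sigma \in G$.
Condition \eqref{E:corational} holds for $X = X_k^\pm$ with
$d_X = \prod_{i<j} (x_{k,i} - x_{k,j})$.

A point $\vv \in V$ is a \emph{seed} if, in each row $k \leq r'$, the entries
lying in any one class modulo the integers are equal and occupy consecutive
positions. Fix a seed $\vv$. Let $\Psi$ consist of the roots
$x_{k,i} - x_{k,j}$ with $k \leq r'$ and $\vv_{k,i} = \vv_{k,j}$, and let
$\Omega$ consist of those with $j = i+1$. Then $W$ is the stabilizer of $\vv$
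in $\overline G$. A root in a row $k \leq r'$ which vanishes at a point of
$\vv + \Z$ takes an integer value at $\vv$, and so lies in $\Psi$. By Theorem
\ref{T:module}, $V(\Omega,T(\vv))$ is a $U$-module.

Put $\Z(\vv) = \{z \in \Z \mid \alpha(z) \geq 0 \text{ for all }
\alpha \in \Omega\}$. Sorting entries shows that this set meets each $W$-orbit
in $\Z$ exactly once. For $z \in \Z(\vv)$ the points $z$ and $\vv + z$ are
standard, with the same stabilizer $W_z$ in $W$.

\about{A basis of $V(\Omega,T(\vv))$}
The following theorem is not used in the simplicity criterion.

\begin{Theorem}
\label{T:basis}
The decomposition of the $U$-module $V(\Omega,T(\vv))$ into generalized
$\Gamma$-eigenspaces is
\[
 V(\Omega,T(\vv)) = \bigoplus_{z \in \Z(\vv)} \DD(\Omega,\vv+z),
\]
and the functionals $\DD_\sigma^{\vv+z}$, with $z \in \Z(\vv)$ and
$\sigma \in W^z$, form a basis of this module.
\end{Theorem}
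\begin{proof}
The summands span by Lemma \ref{L:basic}(c). Suppose that
$(\sigma,\sigma') \in \overline G \times G'$ sends $\vv+z$ to $\vv+z'$, where
$z,z' \in \Z(\vv)$. Then $\sigma(\vv) - \vv$ has integer entries, so
$\sigma \in W$ because $\vv$ is a seed. Hence $\sigma(z) = z'$, which forces
$z = z'$ and $\sigma \in W_z$.

Since $\Gamma$ separates $G$-orbits, it follows that the characters
$\ev_{\vv+z}$, $z \in \Z(\vv)$, are distinct, and Lemma \ref{L:basic}(a) gives
the decomposition. It also follows that $G_{\vv+z} \subset W_z \times G'$. The
variables $x_{k,i}$ with $k > r'$ lie in $I$, so each class in $C^{W_z}$ has a
representative not involving them. Averaging it over $W_z$ gives a
$G_{\vv+z}$-invariant representative. Thus $B_{\vv+z} = C^{W_z}$ by
Proposition \ref{P:image}. By (F4) the $\mathfrak S_\sigma$ with
$\sigma \in W^z$ form a basis of this space, and the corresponding
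$\DD_\sigma^{\vv+z}$ form the dual basis of $\DD(\Omega,\vv+z)$.
\end{proof}

\about{The simplicity criterion}
The next lemma replaces the explicit formulas for the action of $U$. It makes
no assumption on the stabilizer of $w$.

\begin{Lemma}
\label{L:transport}
Let $N \subset \Gamma^*$ be a $U$-submodule, $E \subset H$ a
$\Lambda$-submodule, and $w \in V$. If $E t_w|_\Gamma \subset N$ and
$f_{k,i}^\pm(w) \neq 0$, then $E t_{w \mp e_{k,i}}|_\Gamma \subset N$.
\end{Lemma}
\begin{proof}
Put $\varepsilon = \mp 1$, and abbreviate $X = X_k^\pm$, $x_j = x_{k,j}$,
$f_j = f_{k,j}^\pm$ and $t_j = t_{\varepsilon e_{k,j}}$. The polynomial
$q = \frac12 \sum_j (\varepsilon x_j^2 - x_j)$ lies in $\Gamma$ and satisfies
$t_j(q) = q + x_j$ for all $j$. Define $p_a \in \Lambda$ by
\[
 P(\xi) = \prod_{j \neq i} (\xi - q - x_j) = \sum_a p_a \xi^a.
\]
Then $P(q+x_l)$ vanishes for $l \neq i$, and equals
$\prod_{j \neq i}(x_i - x_j)$ for $l = i$. Therefore
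\begin{equation}
\label{E:interpolation}
 \sum_a p_a X^\dagger q^a
 = \sum_l \frac{f_l\, P(q+x_l)}{\prod_{j \neq l} (x_l - x_j)}\, t_l
 = f_i t_i.
\end{equation}
Applying \eqref{E:absorb} first to $f_i$ and then to the $p_a$, we obtain
\[
 E t_w t_i|_\Gamma = E t_w f_i t_i|_\Gamma
 \subset \sum_a E t_w\, p_a X^\dagger q^a|_\Gamma
 \subset \sum_a (q^a X) \cdot (E t_w|_\Gamma) \subset N. \qedhere
\]
\end{proof}

\begin{Theorem}
\label{T:simplicity}
Let $\vv$ be a seed such that $f_{k,i}^\pm(\vv+z) \neq 0$ for both signs, all
$z \in \Z(\vv)$, all $k \leq r'$ and all $i \leq \mu_k$. Then the $U$-module
$V(\Omega,T(\vv))$ is simple.
\end{Theorem}
\begin{proof}
The group $W$ fixes $\vv$ and permutes the $f_{k,i}^\pm$, and
$W \cdot \Z(\vv) = \Z$. So these polynomials have no zeros on $\vv + \Z$. Let
$N$ be a nonzero submodule. Any two points of $\vv + \Z$ are joined by a
sequence of steps $\pm e_{k,i}$, so Lemma \ref{L:transport} shows that, for
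every $\Lambda$-submodule $E \subset H$,
\begin{equation}
\label{E:everywhere}
 \text{if $E t_w|_\Gamma \subset N$ for one $w \in \vv + \Z$, then this holds
 for all $w \in \vv + \Z$.}
\end{equation}

By Lemma \ref{L:basic}(a), $N$ contains a common eigenvector $\phi$ of
$\Gamma$, whose character is $\ev_w$ for some $w \in \vv + \Z$. Since
$\phi(\gamma) = (\gamma \cdot \phi)(1) = \gamma(w)\phi(1)$ for all
$\gamma \in \Gamma$, we get $\ev_w \in N$. Now \eqref{E:everywhere}, applied
to the line $E \subset H$ spanned by evaluation at $0$, gives
$\ev_{\vv} \in N$. By Lemma \ref{L:basic}(b) this says that
$H t_{\vv}|_\Gamma \subset N$. Applying \eqref{E:everywhere} to $E = H$, we
conclude that $N = V(\Omega,T(\vv))$.
\end{proof}

\begin{Remark}
The same proof allows the $f_{k,i}^\pm$ to have zeros. For any seed, draw an
arrow from $w \in \vv + \Z$ to $w \mp e_{k,i}$ whenever
$f_{k,i}^\pm(w) \neq 0$; compare the graph used for regular weights in
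\cite[\S 3.3]{EMV}. If there is a directed path from every point to $\vv$,
then every nonzero submodule contains $\ev_{\vv}$. If there is a directed path
from $\vv$ to every point, then $\ev_{\vv}$ generates $V(\Omega,T(\vv))$. So
the module is simple whenever this graph is strongly connected.
\end{Remark}

\end{document}
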